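\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Half of all tournaments are locally forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending the hereditary quasirandomness of Simonovits and S\'os to tournaments, Buci\'c, Long, Shapira, and Sudakov called a tournament $H$ \emph{locally forcing} if a large tournament must be quasirandom whenever each of its vertex subsets spans the expected number of copies of $H$. They proved that a positive fraction of tournaments are not locally forcing, while the examples they found make up a vanishing fraction.

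We show that the fraction of locally forcing tournaments tends to $1/2$. In fact, for almost every tournament, being locally forcing is equivalent to having more cyclic triangles than average. We also prove that almost every regular tournament is locally forcing. Finally, we construct non-transitive locally forcing tournaments on $h$ vertices that have an ordering with $\frac12\binom h2+\Omega(h^{3/2}\sqrt{\log h})$ forward edges. This matches an upper bound of the same authors, whose logarithmic factor they expected to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For tournaments $H$ and $T$, let $\emb(H,T)$ be the number of labeled copies of $H$ in $T$. A sequence of $n$-vertex tournaments $T_n$ is \emph{quasirandom} if
\begin{equation}\label{eq:global}
\emb(H,T_n)=2^{-\binom h2}n^h+o(n^h)
\end{equation}
for every $h$ and every $h$-vertex tournament $H$, so that all counts agree with those of a random tournament. Chung and Graham \cite{CG} introduced this notion and found many equivalent forms of it. The count of a single $H$ is rarely enough. Indeed, \eqref{eq:global} for one $H$ implies quasirandomness exactly when $H$ is transitive with at least four vertices or is one particular tournament on five vertices \cite{CR,CPS,BLSS,Hancock}. The same question for regular hosts has been studied more recently in \cite{NRS,KKKLV}.

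For graphs, Simonovits and S\'os found that a single count becomes much stronger when it is imposed on all vertex subsets. For example, the induced counts of any regular graph on at least four vertices then force quasirandomness, with one of at most two densities \cite{SS}. Buci\'c, Long, Shapira, and Sudakov \cite{BLSS} introduced the tournament version.

\begin{definition}
An $h$-vertex tournament $H$ is \emph{locally forcing} if every sequence of $n$-vertex tournaments $T_n$ satisfying
\[
\emb(H,T_n[U])=2^{-\binom h2}|U|^h+o(n^h)
\]
uniformly over all $U\subseteq V(T_n)$ is quasirandom.
\end{definition}

They showed that this property is quite restrictive. Let $\cyc(H)$ be the number of cyclic triangles in $H$.

\begin{theorem}[{\cite[Theorem 1.3]{BLSS}}]\label{thm:necessary}
Let $H$ be a non-transitive locally forcing tournament on $h$ vertices. Then
\begin{itemize}
\item[(i)] $\sum_v(d^+(v)-d^-(v))^2\le h(h-1)$, or equivalently $\cyc(H)\ge\frac14\binom h3$;
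\item[(ii)] every ordering of $V(H)$ has at most $\frac12\binom h2+h^{3/2}\sqrt{\log h}$ forward edges.
\end{itemize}
\end{theorem}

From (i) they deduced that a positive fraction of all tournaments are not locally forcing. In the other direction, they obtained non-transitive locally forcing tournaments of every large order by randomly orienting Steiner triple systems. These examples are all nearly regular, so they make up a vanishing fraction of tournaments. This leaves the following open.

\begin{problem}\label{prob:fraction}
What fraction of tournaments are locally forcing? Is it bounded away from zero?
\end{problem}

Our first main result settles Problem \ref{prob:fraction} by showing that condition (i) is almost always sufficient.

\begin{theorem}[Typical tournaments]\label{thm:half}
Let $H$ be a uniformly random tournament on $[h]$. With probability $1-o(1)$, the tournament $H$ is locally forcing if and only if $\cyc(H)>\frac14\binom h3$. Consequently, the fraction of tournaments on $[h]$ that are locally forcing is $\frac12+o(1)$.
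\end{theorem}

The theorem of Simonovits and S\'os on regular graphs has no exact analog here, because a regular tournament can violate (ii). We show that the analog does hold for almost all regular tournaments.

\begin{theorem}[Regular tournaments]\label{thm:regular}
For odd $h$, the fraction of regular tournaments on $[h]$ that are locally forcing is $1-o(1)$.
\end{theorem}

Our other main result concerns condition (ii). Every tournament has an ordering with $\frac12\binom h2+\Omega(h^{3/2})$ forward edges \cite{Spencer}, and for a random tournament this order of magnitude is best possible \cite{Vega}. In view of this, the authors of \cite[Section 3]{BLSS} considered it likely that the factor $\sqrt{\log h}$ in (ii) can be removed. It cannot.

\begin{theorem}[Sharp ordering bound]\label{thm:ordering}
There is a constant $c>0$ such that for every large $h$, some non-transitive locally forcing tournament on $h$ vertices has an ordering with at least $\frac12\binom h2+c\,h^{3/2}\sqrt{\log h}$ forward edges.
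\end{theorem}

The plan for Theorem \ref{thm:half} comes from the work of He, Mani, Nie, Tung, and Wei \cite{HMNTW} on Sidorenko-type inequalities for oriented paths. They expand a count about the quasirandom tournament and use skew symmetry to remove the odd terms. The leading coefficient is then a signed count of two-edge paths, which is as likely to be positive as negative. They also show that, in a host far from quasirandom, the count of a typical path falls far below its mean. We carry out both steps with a random tournament in place of the path. The main new difficulty is that we need a strict inequality for all sizes of the perturbation at once. We obtain it from an $L^2$ bound on the tail of the expansion and Markov's inequality for polynomials.

\subsection{Structure of the paper}

Section \ref{sec:expansion} recalls the polynomial criterion of \cite{BLSS} and sets up the expansion. Theorem \ref{thm:half} is proved in Section \ref{sec:typical}. Section \ref{sec:regular} gives a sufficient condition for a nearly regular tournament to be locally forcing and uses it to prove Theorems \ref{thm:regular} and \ref{thm:ordering}.

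\section{Polynomial expansion and the forcing criterion}\label{sec:expansion}

Throughout, $H$ is a tournament on $[h]$ and $N=\binom h2$. We assume that $h$ is large, and all asymptotics are as $h\to\infty$. Write the adjacency matrix of $H$, with $1/2$ on the diagonal, as $\frac12(J+S)$, where $J$ is the all-ones matrix. Thus $S$ is skew-symmetric, with $S_{ij}=1$ if $i\to j$. Let $D=S\one$, so that $D_i=d^+(i)-d^-(i)$. For a skew-symmetric matrix $M$ and a pair $e=\{i,j\}$ with $i<j$, we write $M_e=M_{ij}$.

Let $\pi$ be a uniformly random ordering of $[h]$, and put $\sigma_{ij}=\sgn(\pi(j)-\pi(i))$. For skew-symmetric $M$ define
\[
Y_M=Y_M(\pi)=\sum_e M_e\sigma_e .
\]
In particular, $\pi$ has $(N+Y_S)/2$ forward edges. Reversing $\pi$ shows that $Y_M$ is symmetrically distributed. Define
\[
q_H(x)=\EE_\pi\prod_e(1+xS_e\sigma_e),\qquad
b_{H,k}(x)=\EE_U\,(1+x)^{e(U,U^c)}(1-x)^{e(U^c,U)},
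\]
where $U$ is a uniformly random $k$-subset of $[h]$ and $e(U,U^c)$ counts the edges from $U$ to its complement. These are normalized counts of $H$ in two perturbations of the random tournament. In the first, all edges are biased along a linear order, and in the second, only the edges across a cut are biased. We use the following criterion, written in the variable $x=2\alpha-1$, where $\alpha$ is the edge probability of \cite{BLSS}.

\begin{theorem}[{\cite[Theorem 1.6]{BLSS}}]\label{thm:criterion}
A tournament $H$ is locally forcing if and only if both of the following hold.
\begin{itemize}
\item[(a)] There is no $x\in(0,1]$ with $q_H(x)=1$.
\item[(b)] There is no $x\in(0,1]$ with $b_{H,k}(x)=1$ for all $1\le k\le h-1$.
\end{itemize}
\end{theorem}

Note that $q_H(1)=0$ unless $H$ is transitive. If $x=\tanh\theta$, then $1\pm x=e^{\pm\theta}/\cosh\theta$, and so
\begin{equation}\label{eq:exponential}
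q_H(x)=\frac{\EE_\pi e^{\theta Y_S}}{(\cosh\theta)^N},\qquad
b_{H,k}(x)=\frac{\EE_U\exp\bigl(\theta\sum_{i\in U}D_i\bigr)}{(\cosh\theta)^{k(h-k)}} .
\end{equation}

\subsection{The leading term and the tail}

For a set $F$ of pairs, let $S_F=\prod_{e\in F}S_e$ and $t_F=\EE_\pi\prod_{e\in F}\sigma_e$. Reversing $\pi$ shows that $t_F=0$ when $|F|$ is odd. Expanding the product in $q_H$ therefore gives
\begin{equation}\label{eq:expansion}
q_H(x)=\sum_{\ell\ge0}a_\ell x^{2\ell},\qquad a_\ell=\sum_{|F|=2\ell}t_FS_F,\qquad a_0=1 .
\end{equation}
The first coefficient is a signed count of two-edge paths. It was computed in \cite{BLSS}, and we repeat the short argument.

\begin{lemma}\label{lem:first}
We have $a_1=\frac13\bigl(\binom h3-4\cyc(H)\bigr)$. Moreover,
\[
\sum_{|F|=2}t_F=\sum_{|F|=2}t_F^2=\frac13\binom h3 .
\]
\end{lemma}

\begin{proof}
The signs $\sigma_e$ of two disjoint pairs are independent, while $\EE\,\sigma_{ij}\sigma_{ik}=1/3$ for distinct $i,j,k$. So among the sets $F$ of two pairs, $t_F=\pm1/3$ for the $3\binom h3$ that form a path, and $t_F=0$ for the rest. This gives $\sum t_F^2$. Since $S_{ij}\sigma_{ij}$ is symmetric in $i$ and $j$, it also gives $a_1=\frac13\sum_i\sum_{j<k}S_{ij}S_{ik}$. A transitive triple contributes $1$ to the double sum and a cyclic triple contributes $-3$, which proves the formula for $a_1$. Taking $S_e=1$ for all $e$ gives $\sum t_F$.
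\end{proof}

For a random $H$ we can bound all the coefficients at once. Put
\[
\nu^2=\frac16\sum_{j=1}^hj^2=(1+o(1))\,\frac13\binom h3 .
\]

\begin{lemma}\label{lem:tail}
If $H$ is uniformly random, then $\sum_{\ell\ge0}\EE[a_\ell^2]\,y^{2\ell}\le e^{\nu^2y^2}$ for every $y\ge0$.
\end{lemma}

\begin{proof}
The variables $S_F$ are orthonormal, so the left side is $\sum_Ft_F^2y^{|F|}$. If $y>1$, this is at most $(1+y)^N\le e^{Ny}\le e^{\nu^2y^2}$. Suppose that $y\le1$, and let $\sigma'$ be the signs of an independent ordering $\pi'$. Relabeling so that $\pi'$ is the identity, we get
\[
\sum_Ft_F^2y^{|F|}=\EE_{\pi,\pi'}\prod_e(1+y\sigma_e\sigma'_e)=\EE_\pi\prod_e(1+y\sigma_e)\le\EE_\pi\exp\Bigl(y\sum_e\sigma_e\Bigr).
\]
The sum $\sum_{i<j}\sigma_{ij}$ over $i$ records the rank of $j$ among $1,\dots,j$. These sums are therefore independent for different $j$, and the $j$th is uniform on $\{-(j-1),-(j-3),\dots,j-1\}$. Hence the last expectation equals
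\[
\prod_{j=1}^h\frac{\sinh jy}{j\sinh y}\le\prod_{j=1}^h\frac{\sinh jy}{jy}\le\prod_{j=1}^he^{j^2y^2/6}=e^{\nu^2y^2}. \qedhere
\]
\end{proof}

\subsection{The bipartite condition}

Condition (b) depends only on $D$. We check it in the two situations that we need. A version of the first case appears in \cite{BLSS}.

\begin{lemma}\label{lem:bip}
Condition (b) of Theorem \ref{thm:criterion} holds
\begin{itemize}
\item[(i)] whenever $\max_iD_i^2<h-1$, and
\item[(ii)] with probability $1-o(1)$ for a uniformly random $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $H$, let $I$ be a uniformly random vertex, and put $X=D_I/\sqrt h$. Suppose that $x$ violates (b). If $x=1$, the equation for $k=1$ shows that $D_i=h-1$ for some $i$. Otherwise write $x=\tanh\theta$, $w=e^{\theta D_I}$, and $R=(\cosh\theta)^{h-1}=(1-x^2)^{-(h-1)/2}$. By \eqref{eq:exponential}, the equations for $k=1$ and $k=2$ give
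\begin{equation}\label{eq:moments}
\EE_I w=R,\qquad \EE_I w^2=R^2\bigl(1+(h-1)x^2\bigr).
\end{equation}
Since $\sum_iD_i=0$, the equations for $k=h-1$ and $k=h-2$ give the same identities for $1/w$. Thus
\begin{equation}\label{eq:cosh}
\EE_I\cosh(\theta D_I)=R,\qquad
\Var_I\cosh(\theta D_I)=\tfrac12\Bigl(1-R^2\bigl(1-(h-1)x^2\bigr)\Bigr).
\end{equation}

In case (i) we cannot have $D_i=h-1$. As $t^{-2}\log\cosh t$ decreases for $t>0$ and $D_i$ is an integer, we have $\cosh(\theta D_i)\le(\cosh\theta)^{D_i^2}<R$ for all $i$. This contradicts \eqref{eq:cosh}.

For (ii), fix a real $b$. As a function of the random $H$, the quantity $\EE_Ie^{bX}$ has mean $\cosh^{h-1}(b/\sqrt h)\to e^{b^2/2}$. It is an average of $h$ terms with bounded variances and nonpositive covariances, so its variance tends to zero. By a diagonal argument over rational $b$ and convexity in $b$, we may discard a $o(1)$ fraction of tournaments so that along any sequence of remaining ones, $\EE_Ie^{bX}\to e^{b^2/2}$ locally uniformly in $b$. All moments of $X$ then converge to those of a standard Gaussian.

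Suppose that (b) fails along such a sequence. Since $\EE_IX^4$ is bounded, no $D_i$ equals $h-1$, and so $x<1$. Pass to a subsequence on which $z=hx^2$ converges to some $z_0\in[0,\infty]$. If $z_0$ is finite, then $h\theta^2\sim z$.

If $z_0=0$, then $\cosh(\theta D_I)=1+\frac12h\theta^2X^2+O(z^2\cosh X)$, which has variance $(\frac12+o(1))z^2$. But the variance in \eqref{eq:cosh} equals $\frac12\binom{h-1}2x^4+O(z^3)=(\frac14+o(1))z^2$, a contradiction.

If $0<z_0<\infty$, then taking the limit of $\EE_Iw^2/(\EE_Iw)^2$ in \eqref{eq:moments} gives $e^{z_0}=1+z_0$, which is false.

If $z_0=\infty$, then \eqref{eq:moments} and the Paley--Zygmund inequality give $\PP_I(w\ge R/2)\ge1/(4+4z)$. Concavity of $\tanh$ gives $\log\cosh\theta\ge\theta x/2$. So $w\ge R/2$ implies $D_I\ge(h-1)x/2-1/x\ge hx/3$, that is, $X\ge\sqrt z/3$. This event has probability at most $81\,\EE_IX^4/z^2=O(z^{-2})$, again a contradiction.
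\end{proof}

\section{Typical tournaments}\label{sec:typical}

In this section $H$ is uniformly random. We rescale \eqref{eq:expansion} by setting $\tau=\nu x^2$ and
\[
f(\tau)=q_H\bigl(\sqrt{\tau/\nu}\bigr)=\sum_{\ell\ge0}\alpha_\ell\tau^\ell,\qquad \alpha_\ell=a_\ell/\nu^\ell,\qquad \xi=\alpha_1 .
\]
The polynomial $f$ is nonnegative on $[0,\nu]$. Our goal is to show that when $\xi<0$, it is usually less than $1$ on all of $(0,\nu]$. By Lemma \ref{lem:tail} and orthogonality,
\begin{equation}\label{eq:L2}
\EE f(\tau)^2=\sum_\ell\EE[\alpha_\ell^2]\,\tau^{2\ell}\le e^{\tau^2}\qquad\text{for all }\tau\ge0 .
\end{equation}
Taking $\tau^2=\ell$ gives
\begin{equation}\label{eq:coeff}
\EE|\alpha_\ell|\le(e/\ell)^{\ell/2}\qquad\text{for all }\ell\ge1 .
\end{equation}
By Lemma \ref{lem:first}, $\xi$ is an affine function of $\cyc(H)$ with mean $0$ and variance $1+o(1)$. Moran \cite{Moran} proved that the standardized number of cyclic triangles in a random tournament is asymptotically normal. Hence $\xi$ converges in distribution to a standard Gaussian $Z$.

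\subsection{The biased tournament}

Fix $0\le\tau\le\nu$ and $x=\sqrt{\tau/\nu}$. Let $H'$ be the random tournament whose signs $S'_e$ are independent with mean $x$, and let $\xi'$ be the value of $\xi$ at $H'$. For each fixed $\pi$, the weights $2^{-N}\prod_e(1+xS_e\sigma_e)$ form the law of a relabeled copy of $H'$. Since $\xi$ does not depend on the labels, every function $\phi$ satisfies
\begin{equation}\label{eq:tilt}
\EE[f(\tau)\phi(\xi)]=\EE\,\phi(\xi').
\end{equation}
In other words, $f(\tau)$ is the likelihood ratio of a planted ranking. This model was studied by Kunisky, Spielman, and Yu \cite{KSY}, who identified $x\asymp h^{-3/4}$, that is $\tau\asymp1$, as the scale at which it can be distinguished from the uniform one.

\begin{lemma}\label{lem:biased}
The following hold.
\begin{itemize}
\item[(i)] For fixed $\tau$, the variable $\xi'$ converges in distribution to $Z+\tau$.
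\item[(ii)] We have $\PP(\xi'\le0)=O(\tau^{-6})$ uniformly for $1\le\tau\le\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S'_e=x+\eta_e$ and $\eta_F=\prod_{e\in F}\eta_e$. Then $\xi'=\mu+Q_1+Q_2$, where
\[
\mu=\frac{x^2}\nu\sum_{|F|=2}t_F,\qquad
Q_1=\frac x\nu\sum_e\eta_e\sum_{e'\ne e}t_{\{e,e'\}},\qquad
Q_2=\frac1\nu\sum_{|F|=2}t_F\eta_F .
\]
By Lemma \ref{lem:first}, $\mu=(1+o(1))\tau$ and the squares of the coefficients of $Q_2$ sum to $O(1)$. Each inner sum in $Q_1$ has absolute value at most $h$. So the squares of the coefficients of $Q_1$ sum to at most $x^2Nh^2/\nu^2=O(\tau/\sqrt h)$.

For (i), couple $H'$ with $H$ by independently setting $S'_e=1$ with probability $x$, and $S'_e=S_e$ otherwise. The pairs $(\eta_e,S_e)$ are independent and centered, with $\EE\eta_e^2=1-x^2$ and $\EE\eta_eS_e=1-x$. Thus the variables $\eta_F-S_F$ with $|F|=2$ are orthogonal, and each has second moment $(1-x^2)^2+1-2(1-x)^2\le4x$. It follows that $\EE(Q_2-\xi)^2=O(x)=o(1)$. As $\EE Q_1^2=o(1)$ too, $\xi'-\xi\to\tau$ in probability.

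For (ii), note that $(Q_1+Q_2)^{12}$ is convex in each $\eta_e$, and that $\eta_e$ is centered with $|\eta_e|\le2$. Replacing the $\eta_e$ by independent uniform $\pm2$ variables can therefore only increase its expectation. Bonami's inequality \cite[Theorem 9.21]{ODonnell} states that $\|P\|_p\le(p-1)^{k/2}\|P\|_2$ for $p\ge2$ and any polynomial $P$ of degree at most $k$ in independent uniform signs. Hence $\EE(Q_1+Q_2)^{12}=O(\tau^6)$ for $\tau\ge1$, and $\PP(\xi'\le0)=O(\tau^6/\mu^{12})=O(\tau^{-6})$.
\end{proof}

\subsection{Close to quasirandom}

For bounded $\tau$, the first coefficient asymptotically determines all of $f$. The argument is a form of the small subgraph conditioning method \cite{RW,Janson}.

\begin{proposition}\label{prop:close}
For every fixed $K$,
\[
\sup_{0\le\tau\le K}\bigl|f(\tau)-e^{\tau\xi-\tau^2/2}\bigr|\to0\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
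Fix $\tau>0$ and a large constant $M$. Let $g(t)=e^{\tau t-\tau^2/2}$ and $\phi=\min\{g,M\}$. By \eqref{eq:tilt} and Lemma \ref{lem:biased}(i),
\[
\EE[f(\tau)\phi(\xi)]\to\EE\,\phi(Z+\tau)=\EE[g(Z)\phi(Z)].
\]
We also have $\EE\phi(\xi)^2\to\EE\phi(Z)^2$, and $\EE f(\tau)^2\le e^{\tau^2}=\EE g(Z)^2$ by \eqref{eq:L2}. Therefore
\[
\limsup_{h\to\infty}\EE\bigl(f(\tau)-\phi(\xi)\bigr)^2\le\EE\bigl(g(Z)-\phi(Z)\bigr)^2 .
\]
As $M\to\infty$, the right side tends to zero, and so does $\limsup_h\PP(\phi(\xi)\ne g(\xi))$. Thus $f(\tau)-g(\xi)\to0$ in probability for each fixed $\tau$.

The Lipschitz constant of $f$ on $[0,K]$ is at most $\sum_\ell\ell|\alpha_\ell|K^{\ell-1}$, which has bounded expectation by \eqref{eq:coeff}. The Lipschitz constant of $\tau\mapsto e^{\tau\xi-\tau^2/2}$ on $[0,K]$ is also bounded in probability. Applying the pointwise statement on a fine finite grid completes the proof.
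\end{proof}

\subsection{Far from quasirandom}

For a single large $\tau$, it follows from \eqref{eq:tilt} and Lemma \ref{lem:biased}(ii) that $f(\tau)$ is usually small when $\xi\le0$. To treat all $\tau$ together, we use \eqref{eq:coeff} to show that $f$ has no narrow spikes.

\begin{proposition}\label{prop:far}
For integers $1\le K\le\nu-1$,
\[
\PP\bigl(\xi\le0\text{ and }f(\tau)\ge1\text{ for some }\tau\in[K,\nu]\bigr)=O(1/K),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Cover $[K,\nu]$ by the intervals $I_b=[b-1,b]$ with $b\in\{K+1,\dots,\lfloor\nu\rfloor\}\cup\{\nu\}$. Fix one such $b$, and put
\[
d=\lceil12b^2\rceil,\qquad P(\tau)=\sum_{\ell\le d}\alpha_\ell\tau^\ell,\qquad T=\sum_{\ell>d}|\alpha_\ell|b^\ell .
\]
Then $|f-P|\le T$ on $I_b$, and \eqref{eq:coeff} gives $\EE T\le\sum_{\ell>d}(e/12)^{\ell/2}\le2^{-d}$.

Suppose that $T\le1/8$ and that $f\ge1$ somewhere on $I_b$. Then $m=\max_{I_b}|P|\ge7/8$. Markov's inequality for polynomials, on an interval of length one, gives $|P'|\le2d^2m$ on $I_b$. So $|P|\ge m/2$ on a subinterval of length $1/(4d^2)$. On this subinterval $f=|f|\ge7/16-1/8>1/4$, and hence $\int_{I_b}f\ge1/(16d^2)$. By \eqref{eq:tilt} and Lemma \ref{lem:biased}(ii), we conclude that
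\begin{align*}
\PP\Bigl(\xi\le0,\ \max_{I_b}f\ge1\Bigr)
&\le\PP(T>1/8)+16d^2\int_{I_b}\EE\bigl[f(\tau)1_{\xi\le0}\bigr]\,d\tau\\
&\le8\cdot2^{-d}+O(b^4\cdot b^{-6})=O(b^{-2}).
\end{align*}
Summing over $b$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
By Lemma \ref{lem:first}, $\cyc(H)>\frac14\binom h3$ if and only if $\xi<0$. This event has probability $\frac12+o(1)$, so it suffices to prove the first assertion. With probability $1-o(1)$, the tournament $H$ is non-transitive, has $\xi\ne0$, and satisfies (b) by Lemma \ref{lem:bip}. If such an $H$ has $\xi>0$, it is not locally forcing by Theorem \ref{thm:necessary}(i). By Theorem \ref{thm:criterion}, it remains to prove that
\begin{equation}\label{eq:goal}
\PP\bigl(\xi<0\text{ and }f(\tau)\ge1\text{ for some }\tau\in(0,\nu]\bigr)=o(1).
\end{equation}

Fix $\delta\in(0,1)$ and let $K=\lceil1/\delta\rceil$. By \eqref{eq:coeff}, the sum $\sum_{\ell\ge2}|\alpha_\ell|$ has bounded expectation. So outside an event of probability $O(\delta)+o(1)$, this sum is at most $1/\delta$ and $|\xi|\ge\delta$. Assume both, and assume that $\xi<0$. For $0<\tau<\delta^2$ the leading term dominates the tail:
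\[
f(\tau)\le1-\delta\tau+\tau^2/\delta<1 .
\]
For $\delta^2\le\tau\le K$ we have $e^{\tau\xi-\tau^2/2}\le e^{-\delta^3}$. By Proposition \ref{prop:close}, $f<1$ throughout this range outside an event of probability $o(1)$. By Proposition \ref{prop:far}, $f<1$ on $[K,\nu]$ outside an event of probability $O(\delta)$. Since $\delta$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Nearly regular tournaments}\label{sec:regular}

We now turn to Theorems \ref{thm:regular} and \ref{thm:ordering}. When $D$ is small, $a_1$ is very negative and cruder estimates suffice.

Call a random variable $X$ \emph{$s$-subgaussian} if $\EE e^{\theta X}\le e^{s^2\theta^2/2}$ for all real $\theta$. For a sum of such variables the constants $s$ add, by H\"older's inequality, and for an independent sum their squares add. Averaging over a Gaussian $\theta$ shows that an $s$-subgaussian variable satisfies
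\begin{equation}\label{eq:square}
\EE e^{\gamma X^2/(2s^2)}\le(1-\gamma)^{-1/2}\qquad\text{for }0<\gamma<1 .
\end{equation}

\begin{lemma}[Subgaussian criterion]\label{lem:subg}
Suppose that $\max_iD_i^2<h-1$ and that $Y_S$ is $\sqrt{0.9N}$-subgaussian as a function of $\pi$. Then $H$ is non-transitive and locally forcing.
\end{lemma}

\begin{proof}
We are given that $\EE_\pi e^{\theta Y_S}\le e^{0.45N\theta^2}$. Taking $\theta=0.1$ and keeping a single ordering gives $\max_\pi Y_S\le0.045N+10\log h!\le N/10$. So $H$ is non-transitive and $q_H(1)=0$.

For $0<\theta\le1/2$ we have $\log\cosh\theta\ge\theta^2/2-\theta^4/12>0.45\theta^2$. By convexity, $\log\cosh\theta>0.225\theta>\theta/10$ for $\theta\ge1/2$. In both ranges $\EE_\pi e^{\theta Y_S}<(\cosh\theta)^N$, so (a) holds by \eqref{eq:exponential}. Condition (b) holds by Lemma \ref{lem:bip}(i).
\end{proof}

\subsection{Typical regular tournaments}

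Let $h$ be odd, and let $p_h$ be the fraction of tournaments on $[h]$ that are regular. McKay \cite{McKay} proved that
\begin{equation}\label{eq:mckay}
p_h=(1+o(1))\sqrt{h/e}\,\Bigl(\frac2{\pi h}\Bigr)^{(h-1)/2}.
\end{equation}
In particular $p_h\ge h^{-h}$. We first show that small biases cannot make regularity much more likely.

\begin{lemma}\label{lem:reg}
Let $0\le\theta\le1/2$, and let the $S_e$ be independent signs with $|\EE S_e|\le\theta$. Then $\PP(D=0)=O(e^{\theta^2h}p_h)$.
\end{lemma}

\begin{proof}
Put $a=1-\theta^2$. Let $\phi_1,\dots,\phi_h$ be independent uniform angles, and let $w=\sum_je^{2\mathrm i\phi_j}$. We have $|\EE e^{\mathrm itS_e}|^2\le1-a\sin^2t$ and $\sum_{j<k}\sin^2(\phi_j-\phi_k)=(h^2-|w|^2)/4$. Fourier inversion therefore gives
\[
\PP(D=0)\le\EE_\phi\prod_{j<k}\bigl(1-a\sin^2(\phi_j-\phi_k)\bigr)^{1/2}\le e^{-ah^2/8}\,\EE_\phi e^{a|w|^2/8}.
\]
Write $e^{a|w|^2/8}=\EE_Ge^{\langle G,w\rangle}$, where $G$ is a centered planar Gaussian vector with covariance $a/4$ times the identity. The length $s=|G|$ has density $(4s/a)e^{-2s^2/a}$, and $\EE_\phi e^{\langle G,w\rangle}=I_0(s)^h$, where $I_0(s)=\EE e^{s\cos\phi_1}$ is the modified Bessel function. With $s_0=ah/4$ we obtain
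\[
\PP(D=0)\le\int_0^\infty\frac{4s}a\,e^{-2(s-s_0)^2/a}\bigl(e^{-s}I_0(s)\bigr)^h\,ds .
\]
The range $s\le s_0/2$ contributes $e^{-\Omega(h^2)}$, because $I_0(s)\le e^s$. For $s\ge s_0/2$, the standard estimate $e^{-s}I_0(s)=(2\pi s)^{-1/2}(1+O(1/s))$ shows that
\[
\bigl(e^{-s}I_0(s)\bigr)^h\le(2\pi s_0)^{-h/2}e^{O(1+|s-s_0|)}.
\]
Hence $\PP(D=0)=O\bigl(h(2\pi s_0)^{-h/2}\bigr)$, which is $O(a^{-h/2}p_h)$ by \eqref{eq:mckay}. Finally, $a^{-h/2}\le e^{\theta^2h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $H$ be a uniformly random regular tournament. We first claim that
\begin{equation}\label{eq:annealed}
\EE_H\EE_\pi e^{Y_S^2/N}=O(1).
\end{equation}
By symmetry we may take $\pi$ to be the identity. Regularity gives $\sum_{i<j}S_{ij}(j-i)=0$. Thus $Y_S=\sum_eS_eR_e$, where $R_{ij}=1-2(j-i)/h$ for $i<j$. Note that $|R_e|\le1$ and $\sum_eR_e^2=(\frac13+o(1))N$. Let $\PP_\theta$ be the law of independent signs with means $\tanh(\theta R_e)$. Then, uniformly in $\theta$,
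\[
\EE_He^{\theta Y_S}=\frac{\PP_\theta(D=0)}{p_h}\prod_e\cosh(\theta R_e)=O\bigl(e^{\theta^2N/5}\bigr).
\]
Here we bounded the ratio by Lemma \ref{lem:reg} when $|\theta|\le1/2$, and by $h^h$ otherwise. It follows that $\PP_H(|Y_S|\ge y)=O(e^{-5y^2/(4N)})$, which proves \eqref{eq:annealed}.

In an unrestricted random tournament, $\tr S^4$ has mean $O(h^3)$, and reversing one edge changes it by $O(h^2)$. By the bounded differences inequality, it exceeds $h^{3.9}$ with probability $e^{-\Omega(h^{1.8})}=o(p_h)$. Together with \eqref{eq:annealed}, this shows that for fixed $M>1$, our regular $H$ satisfies
\begin{equation}\label{eq:good}
\EE_\pi e^{Y_S^2/N}\le M\qquad\text{and}\qquad\tr S^4\le h^{3.9}
\end{equation}
with probability $1-O(1/M)-o(1)$. It suffices to show that, along any sequence of regular tournaments satisfying \eqref{eq:good}, Lemma \ref{lem:subg} eventually applies.

Let $X=Y_S/\sqrt N$, now as a function of $\pi$. Generate $\pi$ by sorting independent uniform variables $U_i\in[-1,1]$, and let $r(u,v)=\sgn(v-u)-(v-u)$. By regularity,
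\[
Y_S=\sum_{i<j}S_{ij}\,r(U_i,U_j).
\]
Each summand has variance $1/3$, and has mean zero given either of its two arguments. So $\EE Y_S^2=N/3$, and only multigraphs without a vertex of degree one contribute to $\EE Y_S^4$. Those on four vertices are the pairs of disjoint double edges and the four-cycles, whence
\[
\EE Y_S^4=3(N/3)^2+O(\tr S^4)+O(h^3)=(3+o(1))(N/3)^2 .
\]
De Jong's theorem \cite{deJong} states that a sum of such conditionally centered terms is asymptotically normal if its normalized fourth moment tends to $3$ and the terms involving any one index carry a vanishing share of the variance. Thus $X$ converges in distribution to a centered Gaussian of variance $1/3$.

By \eqref{eq:good} and the inequality $bX\le X^2+b^2/4$, we have $\EE e^{bX}\le Me^{b^2/4}\le e^{0.45b^2}$ whenever $b^2\ge5\log M$. For $0<b^2\le5\log M$, the symmetry of $X$ and the uniform integrability supplied by \eqref{eq:good} give
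\[
\frac{\EE e^{bX}-1}{b^2}=\EE\,\frac{\cosh(bX)-1}{b^2}\longrightarrow\frac{e^{b^2/6}-1}{b^2}
\]
uniformly in $b$. The limit is smaller than $(e^{0.45b^2}-1)/b^2$ by at least $1/4$. So for large $h$ we have $\EE e^{bX}\le e^{0.45b^2}$ for all $b$, as required.
\end{proof}

\subsection{Locally forcing tournaments with a good ordering}

For Theorem \ref{thm:ordering} we need a perturbation that strongly favors one ordering but has little effect on a random one. We use an iterated blow-up of the cyclic triangle, weighted so that all scales contribute equally. Weighted digraphs whose best ordering beats their cut norm by a logarithmic factor were found by Charikar, Makarychev, and Makarychev \cite{CMM}. Here we need to control the whole distribution of $Y_M$.

\begin{lemma}\label{lem:multiscale}
Let $L\ge1$ and let $n\le h$ be a positive multiple of $3^L$. There is a skew-symmetric $h\times h$ matrix $M$ such that
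\begin{itemize}
\item[(i)] $M\one=0$, $\max_{u,v}|M_{uv}|\le3^L/n$, and $\sum_v|M_{uv}|\le2L$ for all $u$;
\item[(ii)] $Y_M(\mathrm{id})=nL/3$;
\item[(iii)] $Y_M$ is $\sqrt{nL}$-subgaussian as a function of $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Assign to each $u\in[n]$ a word $u_1\dots u_L\in\{0,1,2\}^L$, in lexicographic order, using every word equally often. Let $C$ be the skew-symmetric $3\times3$ matrix with $C_{01}=C_{12}=C_{20}=1$. If the words of $u,v\in[n]$ first differ in position $l$, set
\[
M_{uv}=\frac{3^l}n\,C_{u_lv_l}.
\]
Set all other entries to zero. Exactly $n/3^l$ vertices have any given prefix of length $l$, and the rows of $C$ sum to zero. This gives (i). Position $l$ contributes
\[
3^{l-1}\Bigl(\frac n{3^l}\Bigr)^2\frac{3^l}n\,(C_{01}+C_{02}+C_{12})=\frac n3
\]
to $Y_M(\mathrm{id})$, which gives (ii).

For (iii), fix a nonempty $T\subseteq[n]$, choose $u\in T$ uniformly, and reveal its letters one at a time. Given $u_1\dots u_{l-1}$, let $\rho_b$ be the density of $T$ among the vertices with prefix $u_1\dots u_{l-1}b$. Position $l$ contributes $(C\rho)_{u_l}\in[-1,1]$ to $\sum_{v\in T}M_{uv}$. The next letter equals $a$ with probability proportional to $\rho_a$. So the conditional mean of this contribution is a multiple of $\rho^\top C\rho$, which vanishes by skew symmetry. By Hoeffding's lemma, $\sum_{v\in T}M_{uv}$ is $\sqrt L$-subgaussian.

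Now reveal the vertices of $[n]$ in the order given by $\pi$. If $T$ is the set not yet revealed, then the next vertex $u$ is uniform in $T$, and its pairs with later vertices contribute $\sum_{v\in T}M_{uv}$ to $Y_M$. Applying the previous paragraph conditionally at each of the $n$ steps gives $\EE_\pi e^{\theta Y_M}\le e^{nL\theta^2/2}$.
\end{proof}

We plant this matrix in the random construction of \cite{BLSS}.

\begin{proof}[Proof of Theorem \ref{thm:ordering}]
Let $L=\lfloor\frac13\log_3h\rfloor$ and $n=3^L\lfloor h/3^L\rfloor$. Take $M$ from Lemma \ref{lem:multiscale} and put
\[
B=\frac1{100}\sqrt{\frac N{nL}}\;M .
\]
Then $B\one=0$, the entries of $B$ have absolute value at most some $\varepsilon=O(h^{-1/6})$, and its absolute row sums are $O(\sqrt{h\log h})$. Moreover, $Y_B$ is $0.01\sqrt N$-subgaussian as a function of $\pi$, and
\begin{equation}\label{eq:planted}
Y_B(\mathrm{id})=\frac1{300}\sqrt{NnL}=\Omega\bigl(h^{3/2}\sqrt{\log h}\bigr).
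\end{equation}

Steiner triple systems exist for all orders congruent to $1$ or $3$ modulo $6$. Deleting at most three points from one, we partition the pairs of $[h]$ into \emph{blocks}, each a triangle or a single pair, so that every vertex lies in at most three single pairs. Orient each triangle cyclically and each single pair, choosing between the two options uniformly and independently. Call the resulting signs $S^0_e$. Then, independently for each $e$, overwrite $S^0_e$ by $\sgn B_e$ with probability $|B_e|$. Let $H$ be the resulting tournament and $S$ its sign matrix, so that $\EE S=B$.

Fix an ordering $\pi$. Then $Y_{S-B}(\pi)$ is a sum of at most $N/3+2h$ independent centered contributions, one from each block. A cyclic triangle has one or two forward edges. So each contribution has the form $X^0+X^1$, where $X^0$ is a uniform sign coming from $S^0$, and $X^1$ is centered with $|X^1|\le5$ and $\EE(X^1)^2=O(\varepsilon)$. With $K=\log\log h$ we have
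\[
\EE e^{\theta X^1}\le
\begin{cases}
1+O(\varepsilon e^{5K})\,\theta^2&\text{if }|\theta|\le K,\\
e^{5\theta^2/K}&\text{if }|\theta|>K.
\end{cases}
\]
Thus $X^1$ is $o(1)$-subgaussian and $X^0+X^1$ is $(1+o(1))$-subgaussian. Consequently $Y_{S-B}(\pi)$ is $\sqrt{0.34N}$-subgaussian as a function of $H$.

Applying \eqref{eq:square} with $\gamma=0.68$ and averaging over $\pi$ gives $\EE_H\EE_\pi\bigl(e^{Y_{S-B}^2/N}-1\bigr)\le0.77$. So with probability at least $0.03$, the tournament $H$ satisfies
\begin{equation}\label{eq:quenched}
\EE_\pi\bigl(e^{Y_{S-B}^2/N}-1\bigr)\le0.8 .
\end{equation}
The subgaussian bound also shows that $|Y_{S-B}(\mathrm{id})|\le h\log h$ with probability $1-o(1)$.

Next, $D_i$ has mean $(B\one)_i=0$ and is a sum of independent bounded contributions from the blocks containing $i$. A triangle contributes zero unless one of its two edges at $i$ is overwritten. Hence $\Var D_i=O(1+\sum_j|B_{ij}|)=O(\sqrt{h\log h})$. By Bernstein's inequality and a union bound, $\max_i|D_i|\le h^{1/3}$ with probability $1-o(1)$.

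Fix an $H$ with all three of these properties. By \eqref{eq:quenched}, $\EE_\pi Y_{S-B}^{2j}\le0.8\,j!\,N^j$ for every $j\ge1$. The odd moments vanish, and $\binom{2j}j\ge2\cdot3^{j-1}$, so
\[
\EE_\pi e^{\theta Y_{S-B}}\le1+\sum_{j\ge1}\frac{0.8}{\binom{2j}j}\,\frac{(N\theta^2)^j}{j!}\le e^{0.4N\theta^2}.
\]
Therefore $Y_S=Y_{S-B}+Y_B$ is subgaussian as a function of $\pi$, with constant $(\sqrt{0.8}+0.01)\sqrt N<\sqrt{0.9N}$. By Lemma \ref{lem:subg}, $H$ is non-transitive and locally forcing. By \eqref{eq:planted}, the identity ordering has
\[
\frac{N+Y_S(\mathrm{id})}2\ge\frac N2+\frac{Y_B(\mathrm{id})-h\log h}2=\frac12\binom h2+\Omega\bigl(h^{3/2}\sqrt{\log h}\bigr)
\]
forward edges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSS} M. Buci\'c, E. Long, A. Shapira, and B. Sudakov, \emph{Tournament quasirandomness from local counting}, Combinatorica \textbf{41} (2021), 175--208. arXiv:1910.09936.

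\bibitem{CMM} M. Charikar, K. Makarychev, and Y. Makarychev, \emph{On the advantage over random for maximum acyclic subgraph}, Proc. 48th IEEE Symposium on Foundations of Computer Science, 2007.

\bibitem{CG} F. R. K. Chung and R. L. Graham, \emph{Quasi-random tournaments}, J. Graph Theory \textbf{15} (1991), 173--198.

\bibitem{CPS} L. N. Coregliano, R. F. Parente, and C. M. Sato, \emph{On the maximum density of fixed strongly connected subtournaments}, Electron. J. Combin. \textbf{26} (2019), P1.44.

\bibitem{CR} L. N. Coregliano and A. A. Razborov, \emph{On the density of transitive tournaments}, J. Graph Theory \textbf{85} (2017), 12--21.

\bibitem{deJong} P. de Jong, \emph{A central limit theorem for generalized quadratic forms}, Probab. Theory Related Fields \textbf{75} (1987), 261--277.

\bibitem{Vega} W. Fernandez de la Vega, \emph{On the maximum cardinality of a consistent set of arcs in a random tournament}, J. Combin. Theory Ser. B \textbf{35} (1983), 328--332.

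\bibitem{Hancock} R. Hancock, A. Kabela, D. Kr\'al', T. Martins, R. Parente, F. Skerman, and J. Volec, \emph{No additional tournaments are quasirandom-forcing}, European J. Combin. \textbf{108} (2023), 103632.

\bibitem{HMNTW} X. He, N. Mani, J. Nie, N. Tung, and F. Wei, \emph{New Sidorenko-type inequalities in tournaments}, arXiv preprint, 2025.

\bibitem{Janson} S. Janson, \emph{Random regular graphs: asymptotic distributions and contiguity}, Combin. Probab. Comput. \textbf{4} (1995), 369--405.

\bibitem{KKKLV} D. Kr\'al', M. Krnc, F. Ku\v{c}er\'ak, B. Lidick\'y, and J. Volec, \emph{Sidorenko property and forcing in regular tournaments}, arXiv:2602.12551.

\bibitem{KSY} D. Kunisky, D. A. Spielman, and X. Yu, \emph{Inference of rankings planted in random tournaments}, arXiv preprint, 2024.

\bibitem{McKay} B. D. McKay, \emph{The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs}, Combinatorica \textbf{10} (1990), 367--377.

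\bibitem{Moran} P. A. P. Moran, \emph{On the method of paired comparisons}, Biometrika \textbf{34} (1947), 363--365.

\bibitem{NRS} J. A. Noel, A. Ranganathan, and L. M. Simbaqueba, \emph{Forcing quasirandomness in a regular tournament}, arXiv:2501.11675.

\bibitem{ODonnell} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem{RW} R. W. Robinson and N. C. Wormald, \emph{Almost all regular graphs are Hamiltonian}, Random Structures Algorithms \textbf{5} (1994), 363--374.

\bibitem{SS} M. Simonovits and V. T. S\'os, \emph{Hereditary extended properties, quasi-random graphs and induced subgraphs}, Combin. Probab. Comput. \textbf{12} (2003), 319--344.

\bibitem{Spencer} J. Spencer, \emph{Optimal ranking of tournaments}, Networks \textbf{1} (1971), 135--138.

\end{thebibliography}

\end{document}
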